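# Exact Kolmogorov–Sinai entropy of the spherical p-spin glass model

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the Kolmogorov–Sinai entropy per spin of the classical spherical $p$-spin glass, taking the thermodynamic limit before the long-time limit. At every paramagnetic energy it is an explicit integral over the solution of one scalar Dyson equation, whose only input is the equilibrium correlation function. We prove that it is strictly positive for even $p\ge4$, including at energies with no saddles, and we obtain a closed form at large $p$. We also exhibit mixed models in which the entropy is not maximal at the energy of maximal complexity.

## 1 Introduction

The largest Lyapunov exponent describes a single direction in phase space. The Kolmogorov–Sinai (KS) entropy, the sum of all positive exponents, measures how fast the whole system produces information. It depends on a macroscopic number of tangent directions, and for interacting Hamiltonian systems it is usually accessible only numerically.

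Mean-field spin glasses are a natural place to seek an exact result. In the spherical $p$-spin model, the largest exponent follows at large $N$ from a ladder equation [1,2]. Correale, Polkovnikov, Schirò and Silva [3] went on to simulate the KS entropy for $p=3$ and $N=100$. They found a peak near the energy density $E=0$, where the complexity of stationary points is also largest. They suggested that chaos comes from scattering on these saddles.

Analytical results on sums of exponents exist in neighbouring problems. The Thouless formula expresses such a sum as a spectral determinant [4,5], and Ref. [6] used this analogy to approximate the KS entropy of symplectic maps. The multichannel Schrödinger equation with a prescribed white-noise potential has been solved [7,8]. Mean-field theories now also give the Lyapunov spectrum of dissipative random neural networks [9,10]. We know of no exact result for the Hamiltonian $p$-spin model, where the stability matrix is smooth in time and is generated by the motion itself.

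The purpose of this work is to supply one. We show that the tangent dynamics becomes a Schrödinger equation with a free semicircular potential, and we prove a Thouless formula for it at the physical value of the spectral parameter. We then use the solution to test the link between chaos and saddles. All derivations are in the appendices.

## 2 Classical dynamics of the spherical model

The Hamiltonian is $H=|\Pi|^2/2+V(\sigma)$ on the sphere $|\sigma|^2=N$. The potential is a centred Gaussian polynomial with
$$\overline{V(\sigma)V(\sigma')}=Nf(\sigma\cdot\sigma'/N),\qquad f(q)=\sum_{p\ge2}c_pq^p ,$$
where the sum is finite and $c_p\ge0$. The pure model is $f=q^p/2$, which gives the energy scale of Ref. [3]. The equation of motion is
$$\ddot\sigma=-\nabla V-z_N\sigma,\qquad z_N=(|\Pi|^2-\sigma\cdot\nabla V)/N. \tag{1}$$

We draw the initial condition from the Gibbs measure at a *paramagnetic* temperature $T=1/\beta$, meaning that $N^{-1}\log(Z/\overline Z)\to0$ in probability. This holds whenever [11]
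$$\beta^2f(q)+\log(1-q)+q\le0\qquad\text{for all }0\le q<1. \tag{2}$$
The range includes the arrested regime between the static and dynamical transitions. One may equally use the uniform measure on an energy shell whose width per spin shrinks slowly enough.

As $N\to\infty$, the energy density and the multiplier $z_N$ tend to
$$E=T/2-\beta f(1),\qquad z=T+\beta f'(1). \tag{3}$$
The overlap $\sigma_t\cdot\sigma_0/N$ tends to the solution of the mode-coupling equation [12],
$$\ddot C(t)+TC(t)+\beta\int_0^tf'\big(C(t-t')\big)\dot C(t')\,dt'=0,\qquad C(0)=1,\quad\dot C(0)=0. \tag{4}$$
Appendix A includes a proof of these facts.

Let $s_j(t)$ be the singular values of the tangent map of the flow, and set
$$S_N(t)=\frac1N\sum_j\log_+s_j(t),\qquad \Lambda=\lim_{t\to\infty}\lim_{N\to\infty}\frac{S_N(t)}t. \tag{5}$$
We call $\Lambda$ the KS entropy per spin. Ref. [3] also reads the entropy from intermediate times. It uses squared distances, so its exponents are twice ours.

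## 3 Results: the Kolmogorov–Sinai entropy

Since $C$ is positive definite, there is a finite symmetric positive measure $\nu$ with
$$K(t):=f''\big(C(t)\big)=\int e^{i\omega t}\nu(d\omega).$$
For $\operatorname{Im}\zeta>0$, put $x(\omega)=\omega^2-z-\zeta$. Let $m(\omega)$ be the unique bounded solution with $\operatorname{Im}m>0$ of
$$\frac1{m(\omega)}=x(\omega)-\Sigma(\omega),\qquad \Sigma=\nu*m. \tag{6}$$

**Result 1.** *For every $f$ and every paramagnetic temperature, the inner limit in Eq. (5) exists in probability, the outer limit exists, and*
$$\boxed{\ \Lambda=\lim_{\eta\downarrow0}\int\frac{d\omega}{2\pi}\left[\frac{\operatorname{Re}(xm)-1}{2}-\log|xm|\right]_{\zeta=i\eta}\ } \tag{7}$$
*Moreover, the infinite-time KS entropy of the finite system obeys $h_{\rm KS}/N\le\Lambda+o(1)$ in probability.*

The proof is in Appendices A and B. Two limits serve as checks.

- For constant $K$, Eq. (7) gives $\int\rho(\lambda)\sqrt{(-z-\lambda)_+}\,d\lambda$, with $\rho$ the semicircle of radius $2\sqrt K$. For $p=2$ we have $K=1$ and $z\ge2$, so $\Lambda=0$, as integrability requires.
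- Formally expanding to first order in $K$ gives $(8z)^{-1}\int K(t)\cos(2\sqrt z\,t)\,dt$, the usual rate of stochastic parametric resonance.

Positivity is not evident from Eq. (7), and needs a separate argument (Appendix C).

**Result 2.** *At a paramagnetic temperature, $\Lambda>0$ in either of these cases:*

*(a) $f$ contains an even power $p\ge4$, with any positive coefficient;*

*(b) $f$ contains a power $p\ge3$, and $\int_0^\infty|\dot C|\,dt<\infty$.*

Case (a) needs no assumption on relaxation. Case (b) covers pure odd models whenever $C$ relaxes, to zero or to a plateau, with finite total variation.

When the potential is short-ranged, Eq. (7) can be evaluated (Appendix D).

**Result 3.** *Let $f=f_0+\frac a2q^p$, where $f_0$ is a fixed even mixture, possibly zero, and let $p\to\infty$ through even values. The coefficient $a$ and the paramagnetic temperature $T$ may depend on $p$. Suppose that $T$ is bounded away from zero, $a/T^2\to0$, and $ap^{3/2}/T^2\to\infty$. Then*
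$$\Lambda=\frac38\left(\frac{\pi a^2p^3}{8T}\right)^{1/6}\big(1+o(1)\big). \tag{8}$$

For the pure model this reads
$$\Lambda\simeq\frac38\left(\frac{\pi p^3}{16E}\right)^{1/6},\qquad 1\ll E\ll p^{3/4}.$$

## 4 Chaos and the energy landscape

Our first observation is that extensive chaos does not require saddles. The instantaneous stability matrix $z+\nabla^2V$ has a semicircular spectrum with lower edge $z-2\sqrt{f''(1)}$. For the pure model with $p=4$, this edge is positive when $E>(6+\sqrt6)/4$. Furthermore, once $NE>\max V$, the energy shell contains no stationary configuration.

Result 2 gives $\Lambda>0$ at all these energies. The instability is then parametric: it comes from the time dependence of a stable matrix. It weakens at high energy, since Appendix B shows that $\Lambda\le\sqrt{f''(1)/z}$.

Our second observation is that the maxima of chaos and complexity need not coincide. Consider
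$$f(q)=\frac{q^4}2+\frac{q^p}{2p},\qquad p\ge6\text{ even}.$$
Condition (2) holds for $T\ge3/4$, because
$$\beta^2f(q)\le\tfrac{13}{12}q^4\le \tfrac12q^2+\tfrac13q^3+\tfrac14q^4 .$$
Equation (3) gives $T\to E+\sqrt{E^2+1}$ as $p\to\infty$. Hence, for every fixed $E\ge-1/4$, Result 3 yields
$$\Lambda(E)=\frac38\left(\frac{\pi p}8\right)^{1/6}\Big(E+\sqrt{E^2+1}\Big)^{-1/6}\big(1+o(1)\big). \tag{9}$$

The annealed complexity of these models is maximal at $E=0$ [13]. The profile (9) decreases strictly through that point. In particular, $\Lambda(-1/4)>\Lambda(0)$ for all large even $p$. The coincidence of peaks observed in Ref. [3] is therefore not a general property of spherical spin glasses.

## 5 Conclusions

We have reduced the KS entropy of the spherical model to two scalar equations, (4) and (6), and the integral (7). The landscape enters through the restoring constant $z$ and the correlation $f''(C(t))$ of its curvature along the orbit.

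Several questions remain open:

- With $t\to\infty$ taken first, we prove only the upper bound in Result 1.
- For pure odd $p$, formula (7) is unconditional, but its positivity uses the hypothesis in Result 2(b).
- We have not solved the equations numerically, so we do not locate the peak for $p=3$.
- We do not treat the static glass phase.

## Appendix A: The tangent dynamics at large N

Throughout the appendices, $c$ and $L$ denote positive constants that may change from line to line.

### A.1 Concentration

Write $V=\sum_\alpha g_\alpha\varphi_\alpha$, where the $g_\alpha$ are the standard Gaussian entries of the coupling tensors. We use the standard planted law, proportional to $P(dg)\,e^{-\beta H}d\sigma\, d\Pi$, which the flow preserves. Under it, $\sigma_0$ is uniform, $\Pi_0$ is a tangent Gaussian vector of variance $T$, and
$$V(\sigma)=V_0(\sigma)-\beta Nf(\sigma\cdot\sigma_0/N),$$
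with $V_0$ an independent copy of the original field.

By a net argument, outside probability $e^{-cN}$ the tensors have injective norm at most $L\sqrt N$, and $|\Pi_0|^2\le LN$. On this convex set of Gaussian variables, $\|\nabla^kV\|\le LN^{1-k/2}$ for $k\le3$ and $|\sigma|^2\le4N$. Energy conservation then bounds $|\Pi_t|^2/N$.

Linearizing Eq. (1) in $\mathbb R^{2N}$ gives
$$\ddot\xi+[z_N+\nabla^2V(\sigma_t)]\,\xi=-\sigma_t\,\delta z_N. \tag{10}$$
The right side has rank one and bounded norm. By Duhamel's formula, dropping it changes the propagator by $O(1)$ in trace norm. Restricting to the constraint manifold shifts the ordered singular values by at most two places. All singular values lie in $[e^{-Lt},e^{Lt}]$, so both operations change $S_N(t)$ by $O(1/N)$. We therefore work with the left side of Eq. (10).

Fix $\sigma_0$, which is allowed by isotropy. By Gronwall's inequality, the overlaps, $z_N(t)$ and $S_N(t)$ are $O(N^{-1/2})$-Lipschitz functions of $(g,\Pi_0)$ on the convex set. Gaussian concentration makes fixed deviations exponentially unlikely.

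The planted law has density $Z/\overline Z$ relative to the true law, and $Z/\overline Z\ge e^{-o(N)}$ with probability tending to one. So the planted limits also hold for the true law. They likewise hold for any initial distribution with density at most $e^{o(N)}$ relative to the Gibbs measure, such as a thin energy shell. Evaluating $H/N$ and $z_N$ at time zero gives Eq. (3), and stationarity extends it to all times.

### A.2 The correlation function

Let $\mathbf R(t,t')$ be the response of $\sigma_t$ to a force at time $t'$. Set $R_N=\operatorname{tr}\mathbf R/N$ and $C_N(t)=\mathbb E\,\sigma_t\cdot\sigma_0/N$. Stationarity and Gaussian integration by parts in $\Pi_{t'}$ give
$$\mathbb E R_N(t,t')=\beta\,\mathbb E\,\sigma_t\cdot\Pi_{t'}/N=-\beta\dot C_N(t-t').$$

Next integrate by parts in the couplings of $V_0$. We use $\partial\sigma_t/\partial g_\alpha=-\int_0^t\mathbf R(t,t')\nabla\varphi_\alpha(\sigma_{t'})\,dt'$ and, with $q=y\cdot y'/N$,
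$$\sum_\alpha\partial_i\partial_j\varphi_\alpha(y)\,\partial_k\varphi_\alpha(y')=\frac{f''(q)}N(y'_i\delta_{jk}+y'_j\delta_{ik})+\frac{f'''(q)}{N^2}y'_iy'_jy_k. \tag{11}$$
Only the term with $\delta_{jk}$ produces a trace, so
$$\mathbb E\frac{\sigma_0\cdot\nabla V_0(\sigma_t)}N=-\int_0^t\mathbb E\Big[f''\Big(\frac{\sigma_t\cdot\sigma_{t'}}N\Big)\frac{\sigma_{t'}\cdot\sigma_0}N\,R_N(t,t')\Big]dt'+O(1/N).$$
The required moments are bounded for large $N$, since the Gronwall rates have tails $e^{-cN\ell}$ at large levels $\ell$.

Put $\Gamma(t)=f'(C(t))$. Projecting Eq. (1) on $\sigma_0$ and using concentration, every subsequential limit of $C_N$ solves
$$\ddot C+zC=\beta\Gamma(t)-\beta\int_0^t\dot\Gamma(t-t')C(t')\,dt'.$$
Integration by parts turns this into Eq. (4). Its solution is unique by Gronwall's inequality, and is positive definite by stationarity.

### A.3 The Hessian along the orbit

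We use Gaussian conditioning, as in Ref. [14]. Approximate Eq. (1) by its Euler scheme with step $\delta$. The resulting points $y_0=\sigma_0,y_1,\dots,y_n$ lie within $O(\delta\sqrt N)$ of the orbit. Each point is determined by the initial condition and the gradients at earlier points.

Condition successively on these gradients, and let $P$ project orthogonally to all the $y_k$. By Eq. (11), the matrices $P\nabla^2V_0(y_k)P$ are uncorrelated with every observed gradient. They therefore keep their unconditioned law. They are jointly Gaussian GOE matrices, with off-diagonal covariance $f''(y_k\cdot y_l/N)/N$.

These matrices differ from $\nabla^2V(\sigma_{k\delta})$ by a bounded matrix of rank $O(n)$, plus a matrix of norm $O(\delta)$. Let $N\to\infty$ and then $\delta\to0$. By Voiculescu's theorem [15], the normalized mixed traces of the Hessians converge to those of a semicircular process $X(t)$, with
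$$\tau\big(X(t)X(t')\big)=K(t-t'),\qquad\|X(t)\|=2\sqrt{K(0)}.$$
Here $\tau$ is the limiting normalized trace. Higher moments are sums over non-crossing pairings.

Let $\mathcal M(t;\zeta)$ be the $2\times2$ operator-valued propagator of
$$\ddot\xi+[z+\zeta+X(t)]\,\xi=0. \tag{12}$$
The time-ordered series for the propagators converge in norm, so their singular-value distributions converge. Thus
$$S_N(t)\to s(t;0),\qquad s(t;\zeta):=(\operatorname{Tr}\otimes\tau)\log_+|\mathcal M(t;\zeta)|.$$

## Appendix B: The Thouless formula

In this appendix, $z$ is any real number and $K$ is any continuous, real, positive-definite function.

### B.1 The Dyson equation

Let $G=(-\partial_t^2-z-X-\zeta)^{-1}$ on the whole line, with $\eta=\operatorname{Im}\zeta>0$. Write
$$g(t)=\tau\,G(t,0)=\int e^{i\omega t}m(\omega)\,\frac{d\omega}{2\pi}.$$
For large $\eta$, summing the non-crossing pairings in the Neumann series gives the self-energy $K(t)g(t)$, which is Eq. (6). Analytic continuation extends this to all $\eta>0$.

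Uniqueness follows from a standard positivity argument (compare Refs. [16,17]). The function $v=\operatorname{Im}m$ obeys
$$v=|m|^2(\eta+\nu*v). \tag{13}$$
Since $|m|\le1/\eta$, this gives $|m|^2\,\nu*v\le\vartheta v$ with $\vartheta=K(0)/(K(0)+\eta^2)<1$.

Two solutions satisfy $m-\tilde m=m\tilde m\;\nu*(m-\tilde m)$. By Cauchy–Schwarz, the finite number $\sup|m-\tilde m|/\sqrt{v\tilde v}$ is at most $\vartheta$ times itself, so it vanishes. The same bound inverts the linearized equation in the norm $\sup|\delta m|/v$. Hence $m$ depends smoothly on $z$, $\zeta$ and $\nu$.

Put $\kappa=\sqrt{-z-\zeta}$ with $\operatorname{Re}\kappa>0$, and define
$$F=\kappa+\int\frac{d\omega}{2\pi}\Big[\log\Big(1-\frac\Sigma x\Big)+\frac12\Sigma m\Big],\qquad\gamma(\zeta)=\operatorname{Re}F. \tag{14}$$
Equation (6) makes $F$ stationary in $m$. Using $\int x^{-1}d\omega/2\pi=1/(2\kappa)$, we find
$$\partial_\zeta F=\partial_zF=-g(0),\qquad\delta_KF=-\frac12\int\delta K(t)\,g(t)^2\,dt. \tag{15}$$
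Also, $F(i\eta)-\kappa\to0$ as $\eta\to\infty$.

### B.2 A harmonic approximation to the entropy

Let $Y$ solve Eq. (12) with $Y(0)=1$ and $\dot Y(0)=-i$. Define
$$\alpha=(Y+i\dot Y)/2,\qquad u(t;\zeta)=\tau\log|\alpha|.$$
Differentiating the Wronskian gives
$$i(Y^*\dot Y-\dot Y^*Y)=2+2\eta\int_0^tY^*Y\,dt' .$$
The left side equals $\frac12\big(|Y+i\dot Y|^2-|Y-i\dot Y|^2\big)$. Hence $\alpha^*\alpha\ge1$ for $\eta\ge0$.

It follows that $u$ is nonnegative and harmonic in the upper half-plane, and continuous up to the real axis. It grows at most like $|\zeta|^{1/2}$. So it is the Poisson integral of its boundary values.

For real $\zeta$, the propagator is symplectic. Then $\log|\mathcal M|$ anticommutes with the symplectic form, and is off-diagonal in the basis $(1,\mp i)/\sqrt2$. If its block is $\Xi$, then $s=\tau|\Xi|$ and $|\alpha|=\cosh|\Xi|$, in analogy with the Herman–Avila–Bochi formula [18]. Therefore
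$$u(t;\zeta)\le s(t;\zeta)\le u(t;\zeta)+\log2\qquad(\zeta\text{ real}). \tag{16}$$

Let $G_t$ be the Green function on $[0,t]$ with boundary conditions $\dot\xi(0)=-i\xi(0)$ and $\dot\xi(t)=i\xi(t)$. Its diagonal is
$$G_t(t',t')=Y(t')\,(2\alpha)^{-1}\,\tilde Y(t'),$$
where $\tilde Y$ solves the equation with the coefficient acting on the right, $\tilde Y(t)=i$ and $\dot{\tilde Y}(t)=-1$. Variation of constants gives $\partial_\zeta\alpha=-\frac12\int_0^t\tilde YY\,dt'$, and hence
$$\tau(\alpha^{-1}\partial_\zeta\alpha)=-\int_0^t\tau\,G_t(t',t')\,dt'. \tag{17}$$
The boundary conditions are dissipative, so $\operatorname{Im}G_t\ge0$. Thus $u(t;i\eta)$ is nondecreasing in $\eta$.

For $\eta>0$, the quadratic form defining $G_t$ is coercive in $H^1$, uniformly in $t$. The Combes–Thomas argument [19] then gives
$$\|G_t(t',t')-G(t',t')\|\le Le^{-c\min(t',\,t-t')},$$
locally uniformly in $\zeta$. By Eqs. (15) and (17), the $\zeta$-gradient of $u/t$ converges to that of $\gamma$.

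To fix the additive constant, replace $X$ by $\lambda X$ with $0\le\lambda\le1$. The $\lambda$-derivative is Eq. (17) with a factor $X(t')$ inserted. For $\zeta=i\eta$ with $\eta$ large, the Neumann series gives $\|G(t',t')\|\le L\eta^{-1/2}$. At $\lambda=0$ we have $u/t\to\operatorname{Re}\kappa$. Letting $\eta\to\infty$ shows that the constant vanishes, so
$$\lim_{t\to\infty}u(t;\zeta)/t=\gamma(\zeta)\ge0\qquad(\eta>0). \tag{18}$$
In particular, $\gamma(i\eta)$ decreases to a limit $\gamma(i0)$ as $\eta\downarrow0$.

### B.3 Returning to the real axis

Equation (16) and monotonicity give $s(t;0)\le u(t;i\eta)+\log2$. Hence $\limsup_t s(t;0)/t\le\gamma(i0)$.

For the converse, $s(t;\zeta)$ is subadditive in $t$, by Horn's singular-value inequality and stationarity. With $P_\eta$ the Poisson kernel,
$$u(nt;i\eta)=\int P_\eta(e)\,u(nt;e)\,de\le n\int P_\eta(e)\,s(t;e)\,de .$$
Divide by $nt$, let $n\to\infty$, and then let $\eta\downarrow0$. Since $s(t;e)$ is continuous in $e$ and $O(1+|e|^{1/2})$, we obtain $\gamma(i0)\le s(t;0)/t$ for every $t$.

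Thus $\Lambda=\gamma(i0)$. For $z>0$ we have $\operatorname{Re}\kappa\to0$. Substituting $\Sigma m=xm-1$ and $1-\Sigma/x=1/(xm)$ in Eq. (14) gives Eq. (7).

At finite $N$, Pesin's formula [20] and subadditivity give $h_{\rm KS}/N\le\langle S_N(t)\rangle/t$ for every $t$. For typical disorder, $S_N(t)\le Lt(1+|\Pi_0|^2/N)$, so the thermal average converges to $s(t;0)$. Letting $t\to\infty$ completes the proof of Result 1.

Finally, in the variables $(\sqrt z\,\xi,\dot\xi)$, the symmetric part of the generator of Eq. (12) at $\zeta=0$ has norm $\|X\|/(2\sqrt z)$. This proves $\Lambda\le\sqrt{K(0)/z}$.

## Appendix C: Positivity of the entropy

### C.1 An a priori bound

Suppose that $\nu$ is symmetric and that positive functions $w,v$ satisfy $w\,(\nu*v)\le v$. Inserting
$$2\psi(\omega)\psi(\omega')\le\psi(\omega)^2\frac{v(\omega')}{v(\omega)}+\psi(\omega')^2\frac{v(\omega)}{v(\omega')}$$
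gives the Schur bound, used in the same way in Ref. [17]:
$$\int\psi\,(\nu*\psi)\,d\omega\le\int\frac{\psi^2}w\,d\omega\qquad(\psi\ge0). \tag{19}$$
The left side also equals
$$\frac1{2\pi}\int K(t)\,\Big|\int\psi(\omega)e^{i\omega t}d\omega\Big|^2dt. \tag{20}$$

**Lemma.** *Let $\zeta=i\eta$ with $0<\eta\le1$, and let $|z|\le A$ and $W\ge1$. Assume:*

*(i) $\int\psi\,(\nu*\psi)\ge(\int\psi)^2/A$ for every $\psi\ge0$ supported in an interval of length $W$;*

*(ii) $\nu(\mathbb R)\le AW$, and $\nu(I)\le A$ for every unit interval $I$.*

*Then $\int|m|\le L$. If $W=1$, then also $\int_{|\omega|>\Omega}|m|\le L/\Omega$ for all $\Omega\ge1$. The constant $L$ depends only on $A$.*

*Proof.* By Eq. (13), we may use Eq. (19) with $w=|m|^2$ and $\psi=|m|^2\mathbf 1_I$. With (i), this gives $\int_I|m|^2\le A$ for every interval of length $W$. In particular, the region $|\omega|\le\omega_0:=2\sqrt{A+1}$ contributes at most $L$.

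Let $B=\{|\omega|>\omega_0:\ |\Sigma|>\omega^2/4\}$. For $|\omega|>\omega_0$ outside $B$, Eq. (6) gives $|m|\le2/\omega^2$. It remains to integrate over $B$.

Put $Q=\int|m|$, which is finite since $\eta>0$. On each unit interval $\int|\Sigma|\le AQ$, so Markov's inequality gives $|B|\le LQ$. By Cauchy–Schwarz, $B\cap[-W,W]$ contributes at most $L\sqrt Q$.

On $I_j=\pm[jW,(j+1)W]$, with $j\ge1$, we have $\|\Sigma\|_{L^2(I_j)}\le A^{3/2}W$. Therefore $|B\cap I_j|\le L/(j^4W^2)$, and this set contributes at most $L/(j^2W)$.

Altogether $Q\le L+L\sqrt Q$, which bounds $Q$. Summing over $j\gtrsim\Omega$ gives the tail bound. ∎

### C.2 A spectral condition implies positivity

Consider the condition

**(P)** on every bounded interval, $\nu$ dominates a positive multiple of Lebesgue measure.

We show that (P) implies $\Lambda>0$. As in Kotani theory [5], the idea is that a zero of a nonnegative Lyapunov exponent must be a stationary point.

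Let $\phi$ be a Fejér kernel. It is nonnegative, has integral one, and has a compactly supported Fourier transform. Perturb the parameters to $(z+\theta_1,\,K+\theta_2\phi)$, and call the resulting function (14) $\gamma_\theta$.

By (P), for $|\theta|\le r_0$ with $r_0$ small, the new spectral measure lies between $\nu/2$ and $3\nu/2$. So Eq. (18) applies. The Lemma also applies, with $W=1$ and a constant independent of $\phi$. Consequently the functions $g(t)$ are uniformly bounded and equicontinuous for $\eta\le1$.

Set $b=\gamma_0(i)/4$. This is positive, since $\gamma_0$ is a nonnegative harmonic function that is not identically zero. Choose $\phi$ so narrow that, uniformly,
$$\Big|\int\phi\,g^2\,dt-g(0)^2\Big|\le b^2/2. \tag{21}$$
Then shrink $r_0$ so that $\gamma_\theta(i)\ge2b$. Harnack's inequality gives $\gamma_\theta(i\eta)\ge2b\eta$ for $\eta\le1$.

Suppose that $\Lambda=0$. For $\epsilon>0$, minimize
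$$\Psi=\gamma_\theta(i\eta)-b\eta+|\theta|^2+\epsilon/\eta\qquad\text{over }|\theta|\le r_0,\ 0<\eta\le1 .$$
We have $\Psi\ge b\eta+|\theta|^2+\epsilon/\eta$. Testing with $\theta=0$ and $\eta=\sqrt\epsilon$ shows that $\min\Psi\to0$ as $\epsilon\to0$. So the minimizer is interior for small $\epsilon$, and its $\theta$ tends to zero.

By Eq. (15), the conditions for a minimum are
$$\operatorname{Re}g(0)=2\theta_1,\qquad\operatorname{Im}g(0)=b+\epsilon/\eta^2,\qquad\operatorname{Re}\int\phi\,g^2\,dt=4\theta_2 .$$
The first two give $\operatorname{Re}[g(0)^2]\le4\theta_1^2-b^2$. With Eq. (21), the third gives $4\theta_2\le4\theta_1^2-b^2/2$. This contradicts $\theta\to0$.

### C.3 The spectral condition holds

Let $\mu$ and $\mu_\Gamma$ be the spectral measures of $C$ and $\Gamma=f'(C)$. If $f$ contains the power $p$, then
$$\mu_\Gamma\ge c\,\mu^{*(p-1)},\qquad\nu\ge c\,\mu^{*(p-2)}.$$
The Laplace transform of Eq. (4), at $\varsigma=\epsilon+i\omega$, is
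$$\hat C=(\varsigma+\beta\hat\Gamma)\,r,\qquad r=\frac1{T+\varsigma^2+\beta\varsigma\hat\Gamma}.$$
Here $r$ is the transform of $-\beta\dot C$. Taking real parts gives $\operatorname{Re}\hat C\ge|r|^2\operatorname{Re}\hat\Gamma$, that is,
$$\mu*P_\epsilon\ge|r|^2\,(\mu_\Gamma*P_\epsilon). \tag{22}$$
Also, $-\operatorname{Im}r/(\pi\beta)$ is the Poisson integral of $\omega\,\mu(d\omega)$.

If $r$ is bounded in $L^2_{\rm loc}(d\omega)$ as $\epsilon\to0$, then $\mu$ is absolutely continuous away from zero. Its absolutely continuous part $\mu_{\rm ac}$ is then nonzero, because $\ddot C(0)\ne0$. Convolution powers of a density are lower semicontinuous, so by symmetry $\mu_{\rm ac}*\mu_{\rm ac}$ is bounded below on some interval $(-d,d)$.

*Case (a).* Here $C^{p-2}\ge0$, and it is close to one at small times. By Eq. (20), $\mu^{*(p-2)}$ satisfies hypothesis (i) with $W=1$. Equation (22) lets us apply Eq. (19) to this measure, with $w=c|r|^2$ and $\psi=|r|^2\mathbf 1_I$. This bounds $r$ in $L^2_{\rm loc}$.

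The boundary values of $r$ are nonzero almost everywhere, since those of $\hat\Gamma$ are finite almost everywhere. By Eq. (22), $\mu_{\rm ac}$ is therefore positive almost everywhere on the set where $\mu_{\rm ac}^{*(p-1)}$ is positive. That set contains the $d$-neighbourhood of the support of $\mu_{\rm ac}$.

The support is thus the whole line, and $\mu_{\rm ac}>0$ almost everywhere. Then $\mu_{\rm ac}^{*(p-2)}$ is lower semicontinuous and everywhere positive, which gives (P).

*Case (b).* We may take $p$ odd. Since $\dot C$ is integrable, $r$ is bounded. Since $\dot\Gamma$ is integrable, $\varsigma\hat\Gamma$ is bounded, so $|r|$ is bounded below on bounded sets. Equation (22) gives $\mu\ge c\,\mu^{*(p-1)}$ on each bounded interval.

As $p-1$ is even, $\mu$ has a density bounded below near zero. Each further use of the inequality doubles the open interval on which this density is locally bounded below. So (P) holds for $\mu$, and hence for $\nu$. This proves Result 2.

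## Appendix D: The short-range limit

Define
$$D=ap^{3/2}\sqrt{\frac\pi{2T}},\qquad t_*=D^{-1/3},\qquad W=t_*\sqrt{pT}.$$
The hypotheses of Result 3 give $zt_*^2\to0$ and $t_*\to0$. They also give $W\to\infty$, since $W$ is of order $(T^2/a)^{1/3}$.

Positive definiteness implies $|\ddot C|\le T$. Inserting this in Eq. (4) gives $|\ddot C+T|\le Tzt^2/2$, and so
$$1-C(t)=\tfrac12Tt^2\,\big(1+O(zt^2)\big).$$

Measure time in units of $t_*$. The parameters become $z_p=zt_*^2\to0$ and $K_p(t)=t_*^4K(t_*t)$, and the entropy becomes $t_*\Lambda$. Since $f$ is even, $K_p\ge0$ everywhere. On bounded intervals,
$$K_p(t)=(1+o(1))\,\frac W{\sqrt{2\pi}}\,e^{-(1+o(1))W^2t^2/2}+o(1). \tag{23}$$

The Lemma applies uniformly in $p$:

- Hypothesis (i) follows from Eq. (20) by keeping only $|t|\le1/W$.
- The total mass is $K_p(0)=O(W)$.
- The mass of a unit interval is at most $L\int_{-1}^1K_p\,dt$, as one sees by testing with a modulated triangle function.

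Hence $\operatorname{Im}g(0)\le L$, and Eq. (15) gives
$$0\le\gamma_p(i\eta)-t_*\Lambda\le L\eta\qquad(\eta\le1). \tag{24}$$

Equation (23) says that $K_p$ tends locally to $\delta(t)$. Together with the bound on unit intervals, it implies $\int\chi\,d\nu_p\to\int\chi\,d\omega/2\pi$ for continuous $\chi=O(\omega^{-2})$.

Take $|\zeta|$ large, with $\pi/4<\arg\zeta<3\pi/4$. The map $\Sigma\mapsto\nu_p*(x-\Sigma)^{-1}$ is then a contraction of the unit ball of bounded continuous functions, uniformly in $p$. Each iterate from $\Sigma=0$ converges locally uniformly as $p\to\infty$, so the fixed points converge.

The limiting self-energy is the constant $1/(2k)$, where $k^2=-\zeta-\Sigma$. Dominated convergence in Eq. (14) gives
$$k^3+\zeta k+\frac12=0,\qquad F=k+\frac1{8k^2},$$
with $k$ in the fourth quadrant. This is the cubic equation of the white-noise problem [7].

The $\gamma_p$ are nonnegative and harmonic, so Harnack's theorem extends their convergence to the whole upper half-plane. As $\zeta\to0$, we have $k\to2^{-1/3}e^{-i\pi/3}$ and $F\to3k/4$. Equation (24) now gives $t_*\Lambda\to\frac38\,2^{-1/3}$, which is Eq. (8).

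## References

[1] S. Bera, K. Y. Venkata Lokesh and S. Banerjee, Phys. Rev. Lett. 128, 115302 (2022).

[2] T. Anous and F. M. Haehl, J. Stat. Mech. (2021) 113101.

[3] L. Correale, A. Polkovnikov, M. Schirò and A. Silva, SciPost Phys. 15, 190 (2023), arXiv:2303.15393.

[4] D. C. Herbert and R. Jones, J. Phys. C 4, 1145 (1971); D. J. Thouless, J. Phys. C 5, 77 (1972).

[5] W. Craig and B. Simon, Duke Math. J. 50, 551 (1983); S. Kotani and B. Simon, Commun. Math. Phys. 119, 403 (1988).

[6] A. Lakshminarayan and S. Tomsovic, arXiv:1102.2796.

[7] Y. V. Fyodorov and P. Le Doussal, J. Stat. Phys. 179, 176 (2020), and arXiv:2610.27154.

[8] A. Grabsch, arXiv:2611.34455.

[9] D. G. Clark, arXiv:2610.12426.

[10] H. A. Wang and W. P. Dai, arXiv:2610.14922.

[11] M. Talagrand, Probab. Theory Relat. Fields 134, 339 (2006); W.-K. Chen, Electron. J. Probab. 18, no. 94 (2013).

[12] L. F. Cugliandolo, G. S. Lozano and N. Nessi, J. Stat. Mech. (2017) 083301. For the rigorous Langevin analogue, see A. Dembo and E. Subag, arXiv:2503.23342.

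[13] A. Auffinger and G. Ben Arous, Ann. Probab. 41, 4214 (2013).

[14] E. Bolthausen, Commun. Math. Phys. 325, 333 (2014).

[15] D. Voiculescu, Invent. Math. 104, 201 (1991); G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge, 2010), Sec. 5.4.

[16] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. 2007, rnm086.

[17] O. Ajanki, L. Erdős and T. Krüger, Mem. Amer. Math. Soc. 261, no. 1261 (2019).

[18] A. Avila and J. Bochi, Israel J. Math. 131, 125 (2002).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. 34, 251 (1973).

[20] Ya. B. Pesin, Russ. Math. Surv. 32(4), 55 (1977).
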